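\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ntt}[equation]{}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}_{(p)}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bG}{\overline{G}}
\newcommand{\fp}{\langle p\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}

\title[Power operations and Morava motives]{Power operations and the Morava motives of varieties of Borel subgroups}
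\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Semenov's theorem relating the Morava motives of the variety of Borel subgroups to the Tits algebras, to the Rost invariant and to the splitting of groups of type $\E_8$. The main step is a criterion valid for all groups of inner type: the $K(n)$-motive is split if and only if all $p$-local cycles of codimension at most $(p^n-1)/(p-1)$ are rational. Its proof uses one power operation and does not distinguish between Dynkin types.
\end{abstract}

\maketitle

\section{Introduction}

The first cohomological invariants of a simple algebraic group $G$ of inner type are its Tits algebras \cite{Ti71}, of degree $2$, and its Rost invariant \cite{GMS03}, of degree $3$. Both are reflected in the geometry of the variety $X$ of Borel subgroups of $G$. By Panin's work \cite{Pa94}, the Tits algebras are the obstruction to splitting the $K^0$-motive of $X$. Semenov \cite{Sem14} discovered that the Rost invariant plays the same role for the Morava $K$-theory $K(2)$, and that $K(4)$ detects whether a group of type $\E_8$ with trivial Rost invariant splits over an extension of odd degree. The purpose of this article is to give a simpler proof of his theorem (see Theorem~\ref{main}).

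The proof in \cite{Sem14} reduces to Rost motives, one Dynkin type at a time. It relies on the Brown--Peterson cohomology of these motives, on the results of Orlov--Vishik--Voevodsky, on the triviality of the kernel of the Rost invariant for exceptional groups, and on Semenov's invariant of degree $5$ for $\E_8$. The later proof by Sechin and Semenov \cite[Theorem~9.1]{SS21} also proceeds by types. The generalization by Lavrenov and Petrov \cite{LP23} takes the theorem as an input.

None of the four ingredients just listed is needed below. We show that the $K(n)$-motive of $X$ is split exactly when the $p$-local cycles of codimension at most $1+p+\dots+p^{n-1}$ are rational (Corollary~\ref{criterion}). The reason is the following. If these cycles are rational and the motive is not split, then the cobordism ring of the split group has a non-zero tangent vector which annihilates the total $p$-th power operation. The convolution powers of such a vector span a space of infinite dimension, and this is impossible. It remains to compare the Rost invariant with the cycles of codimension $p+1$, which is a computation with the Chern character.

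Apart from standard facts on cobordism and on flag varieties, we quote Rost nilpotence, the existence of Vishik's symmetric operation, and the description of the torsion of $\CH^2(X)$ due to Merkurjev and Peyre. The classification enters only through the degrees of the generators in Kac's table of the Chow rings of split groups.

Several of the ideas have earlier sources. Studying rational classes inside the cohomology of the split group is the method of the $J$-invariant of Petrov, Semenov and Zainoulline \cite{PSZ08}, and the coproduct was brought into it by Petrov and Semenov \cite{PS21}. Sechin and Semenov \cite{SS21} used operations to pass from split Morava motives to Chow groups of small codimension. For orthogonal groups our bound is visible in the computation of $K(n)(\mathrm{SO}_m)$ in \cite[Theorem~6.13]{GLPS24}. The final contradiction is in the spirit of Browder's infinite implications for $H$-spaces \cite{Br61}, and our treatment of $K^0(X)$ builds on that of Garibaldi and Zainoulline \cite{GaZ14}. We do not know an earlier source for Proposition~\ref{key} or for the general criterion.

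\section{Definitions and notation}

Throughout, $F$ is a field of characteristic $0$, $p$ is a prime, $G$ is a semisimple group over $F$, and $X$ is its variety of Borel subgroups. Simple means absolutely almost simple. We fix a finite Galois extension $L/F$ which splits $G$ and put $\bX=X_L$. A class on $\bX$ is \emph{rational} if it is the pullback of a class on $X$. A motive is \emph{split} if it is a finite direct sum of Tate motives. For an abelian group $M$ we write $M_{(p)}=M\otimes\zp$.

\begin{ntt}[Cobordism and Morava $K$-theory]\label{cob}
By $\Omega$ and $\laz$ we denote algebraic cobordism and the Lazard ring, \emph{both tensored with $\zp$} and graded by codimension. Thus $\laz$ lives in degrees $\le0$ and $\laz^0=\zp$. For a smooth irreducible variety $V$, the $\laz$-module $\Omega(V)$ is generated by $1$ and by elements of positive degree, and $\Omega(V)/\laz^{<0}\Omega(V)=\CH(V)_{(p)}$ \cite[Theorems~4.4.7 and~1.2.19]{LM}. We write $[i](t)$ for multiplication by $i$ in the universal formal group law and set
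$$\fp=[p](t)/t=p+\dots\in\laz[[t]].$$

We put $K(0)=\CH\otimes\qq$. For $n\ge1$ the Morava $K$-theory is $K(n)=\Omega\otimes_\laz\zp[v_n^{\pm1}]$, where $\deg v_n=1-p^n$ and the graded homomorphism $\laz\to\zp[v_n^{\pm1}]$ classifies the Lubin--Tate formal group law of height $n$. Reducing modulo $p$ and setting $v_n=1$, we get a homomorphism $\laz\to\ff_p$. Let $\mm$ be its kernel. Since the height is $n$,
\begin{equation}\label{height}
\fp\equiv u\,t^{p^n-1}\mod(\mm,t^{p^n})\qquad\text{for some }u\in\ff_p^\times.
\end{equation}

We use Nakayama's lemma in the following form: a finitely generated graded $\laz$-module $M$ with $M=\mm M$ is killed by a homogeneous element $s\notin\mm$. Indeed, its annihilator is a homogeneous ideal not contained in $\mm$. Note that such an $s$ becomes invertible in $\zp[v_n^{\pm1}]$.
\end{ntt}

\begin{ntt}[The split flag variety]\label{flag}
The variety $\bX$ is cellular. Hence its motive is split in every theory that we consider, and $\Omega(\bX)$ has a finite homogeneous $\laz$-basis which contains $1$ and lifts a basis of $\CH(\bX)_{(p)}$ (see \cite{NZ06}). These groups do not change when $L$ is enlarged.

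The group $\Pic\bX$ is the weight lattice $\Lambda$, on which $\mathrm{Gal}(L/F)$ acts by the $*$-action. The ring $\CH(\bX)\otimes\qq$ is the quotient of the symmetric algebra $S(\Lambda)\otimes\qq$ by the ideal generated by the Weyl group invariants of positive degree \cite{De74}. The group $K^0(\bX)$ is spanned by line bundles \cite{St75}.

Let $Q$ be the quotient of $\CH(\bX)$ by the ideal generated by $p$ and $\CH^1(\bX)$. This is the Chow ring modulo $p$ of the split simply connected group. We take two facts from \cite[Table~II]{Kac85} (see also \cite[Table~4.13]{PSZ08}):
\begin{itemize}
\item[(K1)] if $G$ is simple, then either $Q=\ff_p$ or $Q^{p+1}\ne0$;
\item[(K2)] for type $\E_8$ and $p=2$, the ring $Q$ is generated in degrees $3,5,9,15$.
\end{itemize}
\end{ntt}

\begin{dfn}
We say that $X$ satisfies $(\RR_i)$ if all elements of $\CH^j(\bX)_{(p)}$ with $j\le i$ are rational.
\end{dfn}

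If $G$ is of inner type, then the Galois group acts trivially on $\CH(\bX)$. In this case, by the transfer argument, $(\RR_i)$ is not affected by finite extensions of $F$ of degree prime to $p$.

The next lemma is standard; cf.\ \cite[Lemma~7.8]{SS21}. We regard $K^0$ as the graded theory $K^0[\beta^{\pm1}]$.

\begin{lem}\label{split}
Let $A$ be $K^0$ or $K(n)$ with $n\ge0$. The $A$-motive of $X$ is split if and only if $A(X)\to A(\bX)$ is surjective. In this case the map is bijective.
\end{lem}
\begin{proof}
For a split motive the map is bijective, because $A(\Spec F)=A(\Spec L)$. Conversely, lift to $A(X)$ a homogeneous basis of $A(\bX)$ and the dual basis for the intersection pairing. The lifts define morphisms $T\to M(X)\to T$ with composite the identity, where $M(X)$ is the motive of $X$ and $T$ is a sum of Tate motives. The complementary projector on $M(X)$ vanishes over $L$. By Rost nilpotence \cite[Corollary~4.5]{GiV18}, an endomorphism of $M(X)$ which vanishes over a field extension is nilpotent. So this projector is zero.
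\end{proof}

\section{Cohomological invariants and rational cycles}

\begin{ntt}[Tits algebras]\label{tits}
Let $G$ be of inner type. By its Tits algebras we mean those of all weights, that is, those of the simply connected cover. There is an exact sequence
$$0\to\Pic X\to\Pic\bX=\Lambda\to\Br(F),$$
in which the last map sends a weight to the class of its Tits algebra \cite[Section~2]{MT95}. This map vanishes on the root lattice.
\end{ntt}

\begin{prop}\label{low}
The $K(0)$-motive of $X$ is split if and only if $G$ is of inner type. If $G$ is of inner type, then the $K^0$-motive of $X$ is split if and only if all Tits algebras of $G$ are split.
\end{prop}
\begin{proof}
We apply Lemma~\ref{split}. The rational elements of $\CH(\bX)\otimes\qq$ are the Galois invariants. This ring is generated by $\Lambda$, so all its elements are rational exactly when the $*$-action is trivial.

If the Tits algebras are split, then all line bundles on $\bX$ are rational, and they span $K^0(\bX)$. Conversely, if $K^0(X)\to K^0(\bX)$ is surjective, then taking determinants shows that $\Pic X\to\Pic\bX$ is surjective.
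\end{proof}

\begin{ntt}[The Rost invariant]\label{rost}
A simple group $G$ of inner type with split Tits algebras is the twist of a split group by a torsor under its simply connected cover. The Rost invariant $r(G)\in H^3(F,\qq/\zz(2))$ of this torsor depends only on $G$. It generates the kernel of the restriction to $F(X)$ \cite{GMS03}, and this kernel is isomorphic to the torsion subgroup of $\CH^2(X)$ \cite{Pe98}. Thus \emph{the torsion subgroup of $\CH^2(X)$ is cyclic of the same order as $r(G)$}; see \cite[Proposition~3.2]{GaZ14}.

If only the $p$-components of the Tits algebras are split, then these algebras split over an extension $F'/F$ of degree prime to $p$. The $p$-component of the Rost invariant of $G$ is then defined by transfer, and it vanishes exactly when that of $r(G_{F'})$ does (see \cite[Section~2.3]{LP23}).
\end{ntt}

\begin{prop}\label{rostchow}
Let $G$ be simple of inner type, and suppose that the $p$-components of its Tits algebras are split. The $p$-component of the Rost invariant of $G$ vanishes if and only if $X$ satisfies $(\RR_{p+1})$.
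\end{prop}
\begin{proof}
Passing to $F'$, we may assume that the Tits algebras are split. By Proposition~\ref{low} and Lemma~\ref{split} we can identify $K^0(X)_{(p)}$ with $K^0(\bX)_{(p)}$. Let $\tau^i$ and $\bar\tau^i$ be the filtrations of this ring by codimension of support on $X$ and on $\bX$. Its augmentation ideal $J$ is spanned by the elements $[\mathcal L]-1$, where $\mathcal L$ is a line bundle, and $J^i\subset\tau^i\subset\bar\tau^i$. Recall that $\CH^i$ maps onto the $i$-th quotient of the filtration by codimension, and does so bijectively for $i\le2$ \cite[Examples~15.1.5 and~15.3.6]{Ful}.

The map $\Lambda_{(p)}\to J/J^2$, $\mathcal L\mapsto[\mathcal L]-1$, is surjective, and its composite with $J/J^2\to J/\bar\tau^2$ is bijective. Hence $J^2=\tau^2=\bar\tau^2$. It follows that $(\RR_2)$ holds and that $\bar\tau^3/\tau^3$ is the kernel of $\CH^2(X)_{(p)}\to\CH^2(\bX)_{(p)}$, that is, the torsion of $\CH^2(X)_{(p)}$. By~\ref{rost} we have to show that $(\RR_{p+1})$ is equivalent to $\tau^3=\bar\tau^3$.

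Consider the Chern character with values in $\CH(\bX)\otimes\qq$. We claim that for $3\le i\le p+1$
\begin{equation}\label{chern}
\begin{split}
\ch_i(\tau^3)&=\{\text{rational elements of }\CH^i(\bX)_{(p)}\},\\
\ch_i(\bar\tau^3)&=\CH^i(\bX)_{(p)}.
\end{split}
\end{equation}
Indeed, $\tau^3$ is spanned by the classes $f_*[\mathcal O_Z]$, where $f\colon Z\to X$ resolves a subvariety of codimension $c\ge3$. By Riemann--Roch, $\ch_i(f_*[\mathcal O_Z])$ is the push-forward of the component of degree $i-c$ of the Todd class of $T_Z-f^*T_X$. This component has no $p$ in its denominators, since $i-c\le p-2$, and it equals $1$ if $c=i$. This gives the first equality, and the second one is the first one over $L$. In particular, $\tau^3=\bar\tau^3$ implies $(\RR_{p+1})$.

Conversely, assume $(\RR_{p+1})$. If $Q=\ff_p$, then $\CH(\bX)_{(p)}$ is generated by divisors. Then $\bar\tau^i=J^i+\bar\tau^{i+1}$ for all $i$, and so $\bar\tau^3=J^3\subset\tau^3$.

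Otherwise $Q^{p+1}\ne0$ by (K1). As in \cite[Theorem~3.1]{GaZ14}, the $\zp$-module $\bar\tau^3/J^3$ is cyclic. Namely, $S^2(\Lambda)_{(p)}$ maps onto $J^2/J^3$, and the preimage of $\bar\tau^3/J^3$ is the kernel of $S^2(\Lambda)_{(p)}\to\CH^2(\bX)_{(p)}$. This kernel consists of the invariant quadratic forms, so it has rank one.

Next, for divisor classes $x_1,x_2,x_3$, the component of degree $p+1$ of $(e^{x_1}-1)(e^{x_2}-1)(e^{x_3}-1)$ involves only factorials of numbers less than $p$. It is therefore a polynomial in divisors with coefficients in $\zp$. Hence $\ch_{p+1}$ induces a homomorphism
$$\bar\tau^3/J^3\to Q^{p+1}.$$
By~\eqref{chern} and $(\RR_{p+1})$ it is non-zero on $\tau^3/J^3$. So this submodule of the cyclic module $\bar\tau^3/J^3$ is not contained in $p(\bar\tau^3/J^3)$, and $\tau^3=\bar\tau^3$.
\end{proof}

\section{Power operations on a split group}

\begin{ntt}[Cobordism of a split group]\label{group}
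Let $\bG$ be the adjoint group of $G_L$ and put $H=\Omega(\bG)$. The projection $\bG\to\bX$ is a composite of a torsor under a split maximal torus and an affine bundle. By localization and homotopy invariance, $H$ is the quotient of $\Omega(\bX)$ by the ideal generated by the first Chern classes of the line bundles attached to the simple roots (cf.\ \cite[Proposition~5.1]{GiZ12}). In particular, $H$ is a finitely generated $\laz$-module. The same description applies to the power $\bG^N$, taken over $L$. Together with the K\"unneth formula for $\bX^N$ it gives $\Omega(\bG^N)=H^{\otimes N}$, the tensor product being over $\laz$.

In $\Omega(\bX)$ and in $H$ we denote by $\Fil^d$ the $\laz$-submodule generated by the homogeneous elements of degree $\ge d$. Then $\Fil^0$ is the whole ring, $\Fil^i\Fil^j\subset\Fil^{i+j}$, and $\Fil^d=0$ for $d>\dim X$. The module $\Omega(\bX)/\Fil^d$ is free by~\ref{flag}. Let $\varepsilon\colon H\to\laz$ be the pullback to the unit of $\bG$. Its kernel is $H^+=\Fil^1$, and $H=\laz\oplus H^+$.
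\end{ntt}

\begin{ntt}[The total power operation]
On smooth quasi-projective $F$-varieties $V$ there is a Steenrod operation $\St\colon\Omega(V)\to\Omega(V)[[t]][t^{-1}]$. It is a ring homomorphism, it commutes with pullbacks, and on the first Chern class $x$ of a line bundle it is given by
$$\St(x)=x\prod_{i=1}^{p-1}\bigl(x+_\Omega[i](t)\bigr).$$
Vishik proved that there is a unique operation $\Phi\colon\Omega(V)\to\Omega(V)[t^{-1}]$, commuting with pullbacks, such that
$$P(a):=\St(a)+\fp\Phi(a)\ \in\ a^p+t\,\Omega(V)[[t]];$$
see \cite[Theorem~7.1]{Vi16}, and \cite[Section~3]{Vi15} for the $p$-local form. We apply $P$ only to homogeneous elements. It multiplies degrees by $p$, where $\deg t=1$. Since $L/F$ is finite, $L$-varieties are $F$-varieties, and $P$ commutes with the map $\Omega(X)\to\Omega(\bX)$.
\end{ntt}

The operation $P$ obeys the usual rules for a power operation (for the third one cf.\ \cite[Proposition~7.14]{Vi16}). Let $C$ denote the integral polynomial
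$$C(x_1,\dots,x_k)=\tfrac1p\bigl((x_1+\dots+x_k)^p-x_1^p-\dots-x_k^p\bigr).$$

\begin{lem}\label{rules}
Let $a,a',a_1,\dots,a_k\in H^{\otimes N}$ be homogeneous, with all $a_i$ of the same degree. Let $z\in H^d$ with $d\ge1$. Then
\begin{enumerate}
\item $P(aa')\equiv P(a)P(a')\mod t\fp$;
\item $P(\sum a_i)\equiv\sum P(a_i)+\fp\,C(a_1,\dots,a_k)\mod t\fp$;
\item $P(z)\in t^{(p-1)d}H[[t]]+\Fil^{d+1}[[t]]$.
\end{enumerate}
\end{lem}
\begin{proof}
By~\ref{group} it suffices to prove the corresponding statements on $\bX^N$ and on $\bX$. Observe that if a Laurent series $g$ has coefficients in an $\laz$-module without $p$-torsion, then $g$ and $\fp g$ begin with the same power of $t$.

In (1) and (2) the difference of the two sides is a power series without constant term. It also has the form $\fp g$ for a Laurent series $g$, because $\St$ is a ring homomorphism. Hence $g$ is a power series divisible by $t$.

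For (3), a non-zero integer multiple of $z\in\Omega^d(\bX)$ is an $\laz$-linear combination of monomials of degree $\ge d$ in first Chern classes, by~\ref{flag}. The monomials of degree $d$ have coefficients in $\zp$. As $\Omega(\bX)/\Fil^{d+1}$ is torsion-free, we get
$$\St(z)\equiv w^dz\mod\Fil^{d+1},\qquad\text{where } w=\prod_{i=1}^{p-1}[i](t)\in t^{p-1}\laz[[t]].$$
Since $z^p\in\Fil^{d+1}$, the series $\fp\Phi(z)=P(z)-\St(z)$ contains only positive powers of $t$ modulo $\Fil^{d+1}$. But $\Phi(z)$ contains no positive powers. By the observation, $\Phi(z)\equiv0$, and so $P(z)\equiv w^dz$ modulo $\Fil^{d+1}$.
\end{proof}

\section{Morava motives}

We fix $n\ge1$ and put $b=\frac{p^n-1}{p-1}$. The ideal $\mm\subset\laz$ is the one attached to $K(n)$ in~\ref{cob}.

\begin{prop}\label{key}
Let $R\subset H$ be a graded $\laz$-subalgebra such that $P(a)\in R[[t]]$ for all homogeneous $a\in R$. If $H=R+\Fil^{b+1}$, then $H=R+\mm H$.
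\end{prop}
\begin{proof}
Assume the contrary, and let $d$ be the largest integer such that $H=R+\Fil^d+\mm H$. Then $d>b$, so $(p-1)d\ge p^n$.

\smallskip
\emph{Step 1: a tangent vector which annihilates $P$.} By the choice of $d$ there is a non-zero $\laz$-linear map $\partial\colon H\to\laz/\mm=\ff_p$ vanishing on $R+\Fil^{d+1}$. By Nakayama's lemma, some homogeneous $s\notin\mm$ kills $H/(R+\Fil^d)$. With $R^+=R\cap H^+$ we thus have
$$sH^+\subset R^++\Fil^d.$$
It follows that $s^2(H^+)^2\subset R+\Fil^{d+1}$, so $\partial$ vanishes on $(H^+)^2$. Therefore
$$\varphi\colon H\to\ff_p[y]/(y^2),\qquad\varphi(a)=(\varepsilon(a)\bmod\mm)+\partial(a)y,$$
is a homomorphism of $\laz$-algebras, and it kills $R^+$ and $\Fil^{d+1}$. We apply it to power series coefficientwise and reduce the result modulo $t^{p^n}$. By~\eqref{height} we have $\varphi(\fp)=ut^{p^n-1}$ and $\varphi(t\fp)=0$. We claim that
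\begin{equation}\label{kill}
\varphi P(a)=0\quad\text{for all homogeneous }a\in H^+.
\end{equation}

By Lemma~\ref{rules}(1) the map $\varphi P$ is multiplicative. By Lemma~\ref{rules}(2) it is additive on each graded component of $H^+$, since $y^2=0$. It vanishes on homogeneous elements of $R^+$, because $P$ commutes with $\varepsilon$ and so maps them to $R^+[[t]]$. It vanishes on $H^j$ for $j\ge d$ by Lemma~\ref{rules}(3), because $(p-1)j\ge p^n$. Hence
$$\varphi P(s)\cdot\varphi P(a)=\varphi P(sa)=0.$$
The constant term of $\varphi P(s)$ is $s^p\bmod\mm$. So $\varphi P(s)$ is invertible, and~\eqref{kill} follows.

\smallskip
\emph{Step 2: the convolution powers of $\partial$.} For $N\ge1$ let $\mu_N\colon\bG^N\to\bG$ be the multiplication, and put
$$\partial_N=\partial^{\otimes N}\circ\mu_N^*\colon H\to\ff_p.$$
For a homogeneous $a\in H^+$ let $\theta(a)$ be the coefficient of $t^{p^n-1}$ in $P(a)$. It is again a homogeneous element of $H^+$. We claim that
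\begin{equation}\label{partition}
\partial_N(\theta(a))=-u\sum_{\{S_1,\dots,S_p\}}\partial_{|S_1|}(a)\cdots\partial_{|S_p|}(a),
\end{equation}
where the sum runs over the unordered partitions of $\{1,\dots,N\}$ into $p$ non-empty subsets.

Consider $\varphi_N=\varphi^{\otimes N}\colon H^{\otimes N}\to\ff_p[y_1,\dots,y_N]/(y_1^2,\dots,y_N^2)$, extended to power series as before. Using $H=\laz\oplus H^+$, write $\mu_N^*(a)=\sum_Sa_S$. Here $S$ runs over the non-empty subsets of $\{1,\dots,N\}$, and $a_S$ is a sum of tensors with homogeneous factors from $H^+$ at the places in $S$ and with $1$ elsewhere. The restriction of $\mu_N$ to the factors in $S$ is $\mu_{|S|}$, so
$$\varphi_N(a_S)=\partial_{|S|}(a)\,y_S,\qquad\text{where }y_S=\prod_{i\in S}y_i.$$
Each tensor in $a_S$ is killed by $\varphi_NP$, by~\eqref{kill} and Lemma~\ref{rules}(1). Its image under $\varphi_N$ is a multiple of $y_S$, and $y_S^2=0$. Hence $\varphi_NP(a_S)=0$ by Lemma~\ref{rules}(2). Applying that rule once more, we get
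$$\varphi_N\mu_N^*P(a)=\varphi_NP\Bigl(\sum_Sa_S\Bigr)=ut^{p^n-1}\,C\bigl((\partial_{|S|}(a)\,y_S)_S\bigr).$$
A product of $p$ distinct variables occurs in $C$ with the coefficient $(p-1)!\equiv-1\bmod p$. Comparing the coefficients of $t^{p^n-1}y_1\cdots y_N$ gives~\eqref{partition}.

\smallskip
\emph{Step 3: the contradiction.} Call the least $N$ with $\partial_N(a)\ne0$ the \emph{order} of $a$. Suppose that a homogeneous $a\in H^+$ has order $r=p^k$. By~\eqref{partition} we have $\partial_N(\theta(a))=0$ for $N<pr$. For $N=pr$ only the partitions into subsets of size $r$ contribute. Their number is
$$\prod_{j=1}^p\binom{jr-1}{r-1},$$
and every factor is $1$ modulo $p$ by Lucas' theorem. Thus $\theta(a)$ has order $pr$.

Since $\partial\ne0$ and $\partial(\laz)=0$, some homogeneous $a\in H^+$ has order $1$. The elements $a,\theta(a),\theta(\theta(a)),\dots$ then have the orders $1,p,p^2,\dots$. All $\partial_N$ factor through $H/\mm H$, so these elements are linearly independent in $H/\mm H$. But this vector space has finite dimension.
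\end{proof}

\begin{cor}\label{criterion}
Let $G$ be a semisimple group of inner type and let $n\ge1$. The $K(n)$-motive of $X$ is split if and only if $X$ satisfies $(\RR_b)$, where $b=\frac{p^n-1}{p-1}$.
\end{cor}
\begin{proof}
Assume $(\RR_b)$, and let $R'\subset\Omega(\bX)$ be the subalgebra of rational elements. For $0\le j\le b$ we have $\Fil^j\subset R'+\Fil^{j+1}$, so $\Omega(\bX)=R'+\Fil^{b+1}$. As $P$ commutes with pullbacks, Proposition~\ref{key} applies to the image of $R'$ in $H$. It gives
$$\Omega(\bX)=R'+\mm\,\Omega(\bX)+\sum_\alpha c_\alpha\,\Omega(\bX),$$
where the $c_\alpha$ are the first Chern classes attached to the simple roots. They are nilpotent, and they lie in $R'$ by~\ref{tits}. Substituting the equality into itself repeatedly, we obtain $\Omega(\bX)=R'+\mm\,\Omega(\bX)$. By Nakayama's lemma, $\Omega(\bX)/R'$ is killed by an element which is invertible in $\zp[v_n^{\pm1}]$. Hence $K(n)(X)\to K(n)(\bX)$ is surjective, and the motive is split by Lemma~\ref{split}.

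Conversely, assume that the motive is split, and let $1\le i\le b$. The basis of $\Omega(\bX)$ from~\ref{flag} is also a basis of $K(n)(\bX)$. Keeping only the coordinates at the basis elements of degree $i$ defines the second of the two surjections
$$K(n)^i(X)\to K(n)^i(\bX)\to\CH^i(\bX)_{(p)}.$$
By~\ref{cob} the $\zp$-module $K(n)^i(X)$ is spanned by elements $v_n^ka$, where $a\in\Omega^{i+k(p^n-1)}(X)$ equals $1$ or has positive degree. If $a=1$, the image of $v_n^ka$ is zero. Otherwise $k\ge0$, because $i\le p^n-1$. If $k>0$, then $a_L$ involves only basis elements of degree $>i$, and the image is zero again. If $k=0$, the image is the Chow class of $a_L$, which is rational. This proves $(\RR_b)$.
\end{proof}

We can now deduce the theorem of \cite{Sem14}.

\begin{thm}[Semenov]\label{main}
Let $X$ be the variety of Borel subgroups of a simple group $G$ over a field of characteristic $0$, and let $p$ be a prime.
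\begin{enumerate}
\item The $K(0)$-motive of $X$ is split if and only if $G$ is of inner type.
\item For $G$ of inner type, the integral $K^0$-motive of $X$ is split if and only if all Tits algebras of $G$ are split.
\item For $G$ of inner type whose Tits algebras have split $p$-components, the $K(2)$-motive of $X$ is split if and only if the $p$-component of the Rost invariant of $G$ vanishes.
\item For $p=2$ and $G$ of type $\E_8$ with trivial Rost invariant, the following are equivalent: $G$ splits over an extension of odd degree; the $K(m)$-motive of $X$ is split for some $m\ge4$; it is split for all $m\ge4$.
\end{enumerate}
\end{thm}
\begin{proof}
Statements (1) and (2) are Proposition~\ref{low}.

(3) Both conditions are equivalent to $(\RR_{p+1})$: the first by Corollary~\ref{criterion} with $n=2$, and the second by Proposition~\ref{rostchow}.

(4) Fix $m\ge4$. If $G$ splits over an extension of odd degree, then $X$ satisfies all $(\RR_i)$ by transfer, and its $K(m)$-motive is split by Corollary~\ref{criterion}. Conversely, if this motive is split, the corollary gives $(\RR_{15})$, since $2^m-1\ge15$. By (K2) the ring $\CH(\bX)_{(2)}$ is generated in degrees at most $15$. So all its elements are rational, including the class of a point. Thus $X$ has a closed point of odd degree. Over its residue field $G$ is quasi-split, and hence split.
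\end{proof}

The proof of (4) does not use the assumption on the Rost invariant, so that statement holds for every group of type $\E_8$.

\begin{thebibliography}{GLPS24}

\bibitem[Br61]{Br61} W.~Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. \textbf{74} (1961), 24--51.

\bibitem[De74]{De74} M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{7} (1974), 53--88.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GMS03]{GMS03} S.~Garibaldi, A.~Merkurjev, J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, University Lecture Series 28, AMS, 2003.

\bibitem[GaZ14]{GaZ14} S.~Garibaldi, K.~Zainoulline, \emph{The $\gamma$-filtration and the Rost invariant}, J. Reine Angew. Math. \textbf{696} (2014), 225--244; arXiv:1007.3482.

\bibitem[GLPS24]{GLPS24} N.~Geldhauser, A.~Lavrenov, V.~Petrov, P.~Sechin, \emph{Morava $K$-theory of orthogonal groups and motives of projective quadrics}, Adv. Math. \textbf{446} (2024).

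\bibitem[GiV18]{GiV18} S.~Gille, A.~Vishik, \emph{Rost nilpotence and free theories}, Doc. Math. \textbf{23} (2018), 1635--1657; arXiv:1804.04703.

\bibitem[GiZ12]{GiZ12} S.~Gille, K.~Zainoulline, \emph{Equivariant pretheories and invariants of torsors}, Transform. Groups \textbf{17} (2012), 471--498; arXiv:1007.3780.

\bibitem[Kac85]{Kac85} V.~Kac, \emph{Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups}, Invent. Math. \textbf{80} (1985), 69--79.

\bibitem[LP23]{LP23} A.~Lavrenov, V.~Petrov, \emph{Morava $K$-theory and Rost invariant}, arXiv:2306.13605.

\bibitem[LM]{LM} M.~Levine, F.~Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem[MT95]{MT95} A.~Merkurjev, J.-P.~Tignol, \emph{The multipliers of similitudes and the Brauer group of homogeneous varieties}, J. Reine Angew. Math. \textbf{461} (1995), 13--47.

\bibitem[NZ06]{NZ06} A.~Nenashev, K.~Zainoulline, \emph{Oriented cohomology and motivic decompositions of relative cellular spaces}, J. Pure Appl. Algebra \textbf{205} (2006), 323--340.

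\bibitem[Pa94]{Pa94} I.~Panin, \emph{On the algebraic $K$-theory of twisted flag varieties}, $K$-Theory \textbf{8} (1994), 541--585.

\bibitem[PS21]{PS21} V.~Petrov, N.~Semenov, \emph{Hopf-theoretic approach to motives of twisted flag varieties}, Compos. Math. \textbf{157} (2021), 963--996; arXiv:1908.08770.

\bibitem[PSZ08]{PSZ08} V.~Petrov, N.~Semenov, K.~Zainoulline, \emph{$J$-invariant of linear algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 1023--1053.

\bibitem[Pe98]{Pe98} E.~Peyre, \emph{Galois cohomology in degree three and homogeneous varieties}, $K$-Theory \textbf{15} (1998), 99--145.

\bibitem[SS21]{SS21} P.~Sechin, N.~Semenov, \emph{Applications of the Morava $K$-theory to algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021), 945--990; arXiv:1805.09059.

\bibitem[Sem14]{Sem14} N.~Semenov, \emph{Cohomological invariants of algebraic groups and the Morava $K$-theory}, arXiv:1406.5609.

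\bibitem[St75]{St75} R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975), 173--177.

\bibitem[Ti71]{Ti71} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. \textbf{247} (1971), 196--220.

\bibitem[Vi15]{Vi15} A.~Vishik, \emph{Algebraic cobordism as a module over the Lazard ring}, Math. Ann. \textbf{363} (2015), 973--983; arXiv:1409.0156.

\bibitem[Vi16]{Vi16} A.~Vishik, \emph{Symmetric operations for all primes and Steenrod operations in algebraic cobordism}, Compos. Math. \textbf{152} (2016), 1052--1070; arXiv:1309.5644.

\end{thebibliography}

\end{document}
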